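\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\T}{\mathbb{T}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}\newcommand{\re}{\mathrm{Re}\,}
\newtheorem{mainthm}{\sc Theorem}\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{Splitting of separatrices and coding of Gibbs measures on Cayley trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether every sparse finite set of heights carries a homogeneous Markov Gibbs measure for a height function model on a Cayley tree, with no low-temperature assumption. For interactions supported in $\{-1,0,1\}$, which include uniform graph homomorphisms and uniform 1-Lipschitz functions, this amounts to excluding homoclinic connections for a non-smooth area-preserving map. We prove that the separatrices of this map split for every order of the tree and every value of the parameter, solving a problem of Abbondandolo and Majer. The proof uses a random walk on $\C^2$ and potential theory. The answer is also positive for all interactions with positive Fourier transform and spins in $\Z^k$, among them the SOS and discrete Gaussian models at every temperature, and we show that the ground states of these models are extremal. Finally, the answer is positive for an open and dense set of interactions on $\Z$, but not for all of them.
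\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\paragraph{Gibbs measures and a convolution equation.} Fix integers $d\geq2$ and $k\geq1$, and set $p:=\frac{d+1}{d}$ and $p':=d+1$. We consider random functions from the $(d+1)$-regular tree to $\Z^k$, in which an increment $j$ along an edge has statistical weight $Q(j)$. By an \emph{interaction function} we mean an even nonnegative $Q\in\ell^{\frac{d+1}{2}}(\Z^k)$ whose support generates $\Z^k$.

Let $\mathscr G(d,Q)$ be the set of Gibbs measures which are tree-indexed Markov chains and are invariant under all tree automorphisms. By a theorem of Zachary \cite{zac}, in the form \cite[Proposition 1.2]{am} whose proof does not use $k=1$, these measures correspond bijectively to the positive solutions $u\in\ell^p(\Z^k)$ of
\begin{equation}\label{e:main}
u=(Q*u)^d.
\end{equation}
The single-site marginal and the transition matrix are
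\[
\pi(i)=\frac{u(i)^p}{\|u\|_p^p},\qquad P(i,j)=\frac{Q(i-j)u(j)}{(Q*u)(i)}.
\]
A \emph{ground state} is a nonnegative maximizer $\psi$ of $\mathscr Q(u):=\langle Q*u,u\rangle$ on the unit sphere of $\ell^p$. A multiple of $\psi$ solves \eqref{e:main} and defines a Gibbs measure with marginal $\psi^p$.

\paragraph{The coding problem.} At low temperature, that is, for $Q$ close to $\one_{\{0\}}$, there are Gibbs measures concentrated near a single height \cite{hk} and near any set of heights of bounded cardinality \cite{ahkm}. We wish to know how much of this survives at an arbitrary temperature.

Let $|\cdot|$ be the maximum norm on $\Z^k$ and set $\tau_a\psi:=\psi(\cdot-a)$. Call a set \emph{$N$-separated} if its points have mutual distance at least $N$. We say that $Q$ has the \emph{coding property} if there is a compact set $\mathcal K$ of ground states for which the following holds. For every $\epsilon>0$ and $m\in\N$ there exists $N$ such that each non-empty $N$-separated set $A$ with at most $m$ points carries a measure $\mu_A\in\mathscr G(d,Q)$ whose marginal satisfies
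\begin{equation}\label{e:coding}
\Bigl\|\pi_A-\frac1{|A|}\sum_{a\in A}\tau_a\psi_a^p\Bigr\|_1\leq\epsilon\qquad\text{for suitable }\psi_a\in\mathcal K.
\end{equation}
If $Q\in\ell^1$, we also require $N$ to be independent of $m$.

Abbondandolo and Majer \cite{am} began the non-perturbative study of \eqref{e:main} for $k=1$. They found two symmetric solutions for every $Q$, and showed that non-degenerate solutions can be superimposed. They also proved a coding theorem for $Q$ supported in $\{-1,0,1\}$, outside a finite set of parameters which they could not show to be empty.

The obstruction is a continuous family of solutions which slides from $u$ to a translate of $u$. In the theory of lattice solitons, one says that the Peierls--Nabarro barrier vanishes. This barrier is exponentially small near the continuum limit \cite{jw}, and it does vanish for some specially designed lattices \cite{pel}.

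\paragraph{Splitting of separatrices.} Let $k=1$ and
\begin{equation}\label{e:smallQ}
Q=q\one_{\{0\}}+\one_{\{-1,1\}},\qquad q\geq0.
\end{equation}
The values $q=0$ and $q=1$ give uniform graph homomorphisms and uniform 1-Lipschitz functions, see \cite{lt,bkrs}. By \cite[Proposition 6.1]{am}, Gibbs measures correspond to the orbits in $(0,\infty)^2$ of the map
\[
\varphi(a,b):=\bigl(b,\;|b|^{\frac1d-1}b-qb-a\bigr)
\]
which are homoclinic to the origin. It is asked in \cite[Section 11]{am} whether the stable and unstable sets $W^s(0)$ and $W^u(0)$ can ever coincide.

\begin{mainthm}\label{t:A}
For every integer $d\geq2$ and every $q\geq0$ we have $W^s(0)\neq W^u(0)$. Consequently, for every interaction function \eqref{e:smallQ} there are $N\in\N$ and $\theta>1$ such that each non-empty finite $A\subset N\Z$ carries a measure in $\mathscr G(d,Q)$ with $\min_A\pi\geq\theta\max_{\Z\setminus A}\pi$. If $q<2$, then $\mathscr G(d,Q)$ is countable.
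\end{mainthm}

The question is delicate. For $d=2$, the computations in \cite{am} give four values of $q$ at which a connection is missed by about $10^{-10}$. For $d=2$ and $q=0$, the map has a whole curve of periodic points \cite{jkr}. Ushiki's theorem \cite{ush} excludes connections for entire maps, but $\varphi$ is not even differentiable at the origin.

Our proof for $q<2$ exploits this singularity. Choosing the $d$-th root in $\varphi$ at random defines a transient random walk on $\C^2$. Counting its exact landings on the local stable manifold produces a subharmonic function on every holomorphic curve. A connection would make this function positive and harmonic on a certain punctured disc, and we show that it tends to zero at the puncture. The case $q\geq2$ follows from the next result.

\paragraph{Interaction functions of positive type.} We say that $Q$ is of \emph{positive type} if it is the sequence of Fourier coefficients of an integrable function on $\T^k$ which is positive almost everywhere. Examples are \eqref{e:smallQ} with $q\geq2$ and, with the Euclidean norm,
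\begin{equation}\label{e:ex}
Q(j)=e^{-\|j\|^\alpha/T}\quad(0<\alpha\leq2,\ T>0),\qquad Q(j)=(1+\|j\|)^{-1/T}\quad\bigl(0<kT<\tfrac{d+1}2\bigr).
\end{equation}
The exponents $\alpha=1$ and $\alpha=2$ give the SOS and the discrete Gaussian model.

\begin{mainthm}\label{t:B}
Let $Q$ be an interaction function of positive type on $\Z^k$.
\begin{enumerate}
\item[(i)] Every ground state is a translate of an even one with a strict maximum at the origin, and it defines an extremal Gibbs measure.
\item[(ii)] $Q$ has the coding property. There is $\theta>1$ such that, for small $\epsilon$, the measures $\mu_A$ can be chosen pairwise distinct and with $\pi_A(a)\geq\theta\,\pi_A(i)$ whenever $a\in A$ and $0<|i-a|<N/2$.
\end{enumerate}
\end{mainthm}

Thus the states of \cite{hk,ahkm} have counterparts at all the temperatures in \eqref{e:ex}, provided that $A$ is sparse enough. The first claim in (i) is a lattice version of the Fourier rearrangement principle of Lenzmann and Sok \cite{ls}. The proof of (ii) is a variational gluing in the tradition of \cite{cr,ser}, and needs no non-degeneracy. Extremality combines three known ideas: the description of dominant phases by operator norms \cite{gsv}, the link between hypercontractivity and entropy contraction \cite{ag}, and an entropy criterion for non-reconstruction \cite{fk}.

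\paragraph{Generic and exceptional interaction functions.} The last two results show that on $\Z$ coding is the rule, and that the rule has exceptions.

\begin{mainthm}\label{t:C}
The interaction functions on $\Z$ with the coding property contain an open and dense set for the $\ell^{\frac{d+1}2}$-norm.
\end{mainthm}

\begin{mainthm}\label{t:D}
For every $d\geq2$ there is an interaction function on $\Z$ which is positive, positive definite and rapidly decreasing, and does not have the coding property. All measures in $\mathscr G(d,Q)$ have unimodal marginals, and each is joined to its translates by a continuous path in $\mathscr G(d,Q)$.
\end{mainthm}

We do not know whether an exception can have bounded support. In particular, uniform $M$-Lipschitz functions with $M\geq2$ are not covered by Theorems \ref{t:A} and \ref{t:B}. Theorem \ref{t:C} bypasses the conjecture of \cite{am} on generic non-degeneracy, but does not prove it.

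Sections \ref{s:small}--\ref{s:split} prove Theorem \ref{t:A}. The remaining sections do not depend on them.

\numberwithin{equation}{section}

\section{Interaction functions with small support}\label{s:small}

Let $Q$ be given by \eqref{e:smallQ} and set $S(a,b):=(b,a)$, so that $\varphi^{-1}=S\varphi S$. We use the following results of \cite{am}.
\begin{enumerate}
\item[(a)] (Theorem 6.3, Lemma 7.1.) There are numbers $0<s<r$ and a power series $f(y)=y^d+O(y^{d+1})$ with radius of convergence $r$ such that
\begin{equation}\label{e:chi}
f=\chi^d,\qquad\text{where}\quad\chi(y):=y+qf(y)+f(f(y)).
\end{equation}
It defines an increasing homeomorphism $f:[0,r]\to[0,s]$ with $f(y)<y$ for $y>0$, and its graph is forward invariant under $\varphi$. A forward orbit in $(0,\infty)^2$ tends to $0$ if and only if it eventually lies on this graph.
\item[(b)] (Addendum 6.4.) The function $g(y):=y^{1/d}-qy-f(y)$ is continuous on $[0,r]$, analytic on $(0,r)$, equal to $f^{-1}$ on $[0,s]$, and strictly decreasing on $[s,r]$. Moreover $\varphi(g(y),y)=(y,f(y))$.
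\item[(c)] (Proof of Theorem 8.1, Lemmata 8.2 and 11.1.) The function $g$ has a fixed point $x_*\in(s,r)$. Unless $g\circ g=\mathrm{id}$ near $x_*$, the graph of $g$ crosses its mirror image at $(x_*,x_*)$, and then $W^s(0)\neq W^u(0)$.
\end{enumerate}

We now complexify. A \emph{successor} of $(a,b)\in\C^2$ is a point
\[
(b,\;\xi-qb-a)\qquad\text{with }\xi^d=b.
\]
A \emph{trajectory} is a sequence $z_0,\dots,z_n$ in which each point is a successor of the previous one. Its \emph{reversal} $Sz_n,\dots,Sz_0$ is again a trajectory. Each point has at most $d$ successors and at most $d$ predecessors, and the origin is its own only successor and predecessor. For a small neighbourhood $D$ of $0\in\C$ we set
\[
W^s_D:=\{(a,f(a))\mid a\in D\},\qquad W^u_D:=S(W^s_D).
\]
The following theorem is proven in the next two sections.

\begin{thm}\label{t:complex}
Let $0\leq q<2$. There is an open neighbourhood $D$ of $0$ such that every holomorphic family of trajectories $z_0(t),\dots,z_n(t)$, parametrized by a disc, with $z_0(t)\in W^u_D$ and $z_n(t)\in W^s_D$, is constant.
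\end{thm}

\begin{proof}[Proof of Theorem \ref{t:A}]
The statement about the sets $A$ follows from $W^s(0)\neq W^u(0)$ by \cite[Theorem D]{am}.

Let $q<2$. For each $n$, consider the positive numbers $b\in D$ such that the first $n$ iterates of $(f(b),b)$ lie in $(0,\infty)^2$ and the last one lies in $W^s_D$. Near such a $b$ the iterates are analytic. Hence $b$ is isolated in this set, by Theorem \ref{t:complex} and the identity theorem. By (a), there are only countably many homoclinic orbits in $(0,\infty)^2$, so $\mathscr G(d,Q)$ is countable.

If $W^s(0)=W^u(0)$, then $g\circ g=\mathrm{id}$ near $x_*$ by (c). For $y$ near $x_*$ and $y':=g(y)$, the point $\varphi(f(y),y)=(y,y')=(g(y'),y')$ is then mapped to $(y',f(y'))$. This gives uncountably many positive homoclinic orbits, a contradiction.

Now let $q\geq2$ and assume that $W^s(0)=W^u(0)$. By analyticity, $g(g(y))=y$ on the interval $\{y\in(s,r)\mid g(y)>s\}$. Letting $y\downarrow s$ we get $g(r)=s$, so $g$ is an involution of $[s,r]$. The union $\Gamma$ of the graphs of $f$ and $g$ over $(0,r]$ is therefore $S$-invariant:
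\[
\Gamma=\{(f(b),b)\mid0<b\leq r\}\cup\{(g(b),b)\mid0<b\leq r\}.
\]
Since $S\varphi$ interchanges $(f(b),b)$ and $(g(b),b)$, the set $\Gamma$ is $\varphi$-invariant. By (a), it contains every positive homoclinic orbit.

A point $(a,b)\in\Gamma$ with $b\leq a$ has the form $(g(b),b)$, and is mapped to the graph of $f$. So a positive solution of \eqref{e:main} which stops increasing decreases from then on. But $Q$ is of positive type, and Theorem \ref{t:B} (ii) gives a solution with two strict local maxima. This is a contradiction.
\end{proof}

\section{A random walk on $\C^2$}\label{s:walk}

Let $(Z_n)$ be the Markov chain on $\C^2\setminus\{0\}$ which moves to a successor, choosing the root $\xi$ uniformly at random.

\begin{prop}\label{p:trans}
Let $0\leq q<2$, and let $K,K'\subset\C^2\setminus\{0\}$ be compact. Then the series $\sum_n\PP_z(Z_n\in K)$ converges uniformly for $z\in K'$.
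\end{prop}

\begin{proof}
For $z=(a,b)$ set $c:=1-q^2/4>0$, $\ell:=a+qb/2$, and
\[
E(z):=|\ell|^2+c|b|^2=|a|^2+|b|^2+q\,\re(a\bar b).
\]
This form is invariant under the linear map $R(a,b):=(b,-qb-a)$. The successor $z'$ given by the root $\xi$ satisfies
\begin{equation}\label{e:incr}
E(z')=E(z)+|b|^{2/d}-2\re(\xi\bar\ell).
\end{equation}

\emph{Step 1: the probability of ever hitting a given bounded set tends to zero as $z\to\infty$.} We use a Lyapunov function of Lamperti type \cite{lam}. Note that $\EE\xi=0$, and that $\EE\xi^2$ equals $b$ if $d=2$ and $0$ otherwise. For $\beta>0$ and $E=E(z)\to\infty$, Taylor's formula and \eqref{e:incr} give
\[
\EE_zE(Z_1)^{-\beta}-E^{-\beta}=-\beta E^{-\beta-2}\bigl(\Psi_\beta(z)+o(E^{1+\frac1d})\bigr),
\]
where
\[
\Psi_\beta:=E|b|^{2/d}-(1+\beta)\bigl(|b|^{2/d}|\ell|^2+\one_{d=2}\,\re(b\bar\ell^2)\bigr)
\]
is homogeneous of degree $2+\frac2d$. In particular, $\Psi_0=c|b|^{2+2/d}-\one_{d=2}\,\re(b\bar\ell^2)$.

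Write $-q=\lambda+\lambda^{-1}$ with $\lambda=e^{\mathrm i\vartheta}$ and $\vartheta\in[\frac\pi2,\pi)$, so that $\sin^2\vartheta=c$. The values of $b$ and $\ell$ at $R^jz$ have the form
\[
b_j=\alpha_+\lambda^j+\alpha_-\lambda^{-j},\qquad\ell_j=-\mathrm i\sqrt c\,(\alpha_+\lambda^j-\alpha_-\lambda^{-j}).
\]
Set $\varrho^2:=|\alpha_+|^2+|\alpha_-|^2$. We average over $0\leq j<n$ and let $n\to\infty$, with errors which are uniform on $\{E=1\}$. The average of $|b_j|^2$ tends to $\varrho^2$. By Jensen's inequality, the average of $c|b_j|^{2+2/d}$ is at least $c\varrho^{2+2/d}-o(1)$.

The product $b_j\bar\ell_j^2$ involves only $\lambda^{\pm j}$ and $\lambda^{\pm3j}$, and only the latter can have a non-zero limiting average. So its average has modulus at most
\[
c\,|\alpha_+||\alpha_-|\bigl(|\alpha_+|+|\alpha_-|\bigr)+o(1)\leq\frac{c}{\sqrt2}\,\varrho^3+o(1).
\]
Hence, for every $d\geq2$, there is $n_0$ such that $\sum_{j<n_0}\Psi_0(R^jz)>0$ on $\{E=1\}$. The same is then true for $\Psi_\beta$ with $\beta>0$ small.

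Since $Z_j=R^jz+O(|z|^{1/d})$ for $j\leq n_0$, the process $E(Z_{n_0j})^{-\beta}$ is a supermartingale until it enters a fixed bounded set. A visit of $(Z_n)$ to a bounded set forces a visit of $(Z_{n_0j})$ to a larger one. The claim follows by optional stopping.

\emph{Step 2: the number of visits to a compact set $K''\not\ni0$ has a geometric tail, uniformly in the starting point.} The roots of $b$ add up to zero, so one of them has $\re(\xi\bar\ell)\leq0$, and increases $E$ by at least $|b|^{2/d}$. A non-zero point and its successor cannot both have $b=0$. By compactness, two such steps increase $E$ by a definite amount on each shell $\{E_1\leq E\leq E_2\}$ with $E_1>0$.

Hence there is $m$ such that, from every point of $K''$ and with probability at least $d^{-m}$, the walk reaches within $m$ steps a point from which it returns to $K''$ with probability at most $\frac12$. The strong Markov property gives the claim.

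\emph{Step 3: the probability of ever coming $\delta$-close to the origin tends to zero with $\delta$, uniformly for $z\in K'$.} Let $U$ be a small closed polydisc $\{|a|,|b|\leq r_0\}$ disjoint from $K'$. Denote the successors of $(a,b)\in U$ by $(b,b')$.

If $b\neq0$, distinct roots of $b$ differ by more than $2|b|$. So $|b'|\geq|b|$ has probability at least $\frac12$, and this is trivially true also for $b=0$. If $|b|\geq|a|$, then $|b'|\geq|b|^{1/d}-(q+1)|b|\geq|b|$ for all roots. Thus during each stay in $U$, after a number of steps with geometric tail, the maximum norm does not decrease until the walk leaves $U$.

Each stay is preceded by a visit to a fixed compact set $K''\not\ni0$, so the number of stays is tight by Step 2. The points which can be reached from $K''$ in boundedly many steps are bounded away from $0$. The claim follows.

\emph{Conclusion.} By Steps 1 and 3, with probability close to one uniformly on $K'$, the walk stays in a fixed shell until its last visit to $K$. By Step 2, the time of this last visit is therefore tight. Finally, $\sum_{n\geq m}\PP_z(Z_n\in K)$ is at most the probability that this time is at least $m$, multiplied by the uniform bound of Step 2 on the expected number of visits.
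\end{proof}

\section{Proof of the splitting theorem}\label{s:split}

In this section we prove Theorem \ref{t:complex}, so $0\leq q<2$.

\paragraph{The local manifolds.} By B\"ottcher's theorem, there is a holomorphic coordinate $w$ near $0$ in which $f$ becomes $w\mapsto w^d$. The function $G:=-\log|w|$ satisfies $G\circ f=dG$. We fix a large number $L$ and set
\[
D:=\{G>L\},\qquad D':=\{G>L/d\},\qquad D^*:=D\setminus\{0\},
\]
where $D$ and $D'$ contain $0$. We may assume that on $D'$ the function $\chi$ is injective and $|f(y)|\leq|y|/2$.

Since $f=\chi^d:D'\to D$ has degree $d$, the roots of $b\in D$ are the numbers $\chi(y)$ with $y\in D'$ and $f(y)=b$. By \eqref{e:chi} and reversal,
\begin{equation}\label{e:pred}
\begin{split}
&\text{the predecessors of $(b,f(b))$ are the points $(y,f(y))$ with $y\in D'$, $f(y)=b$;}\\
&\text{the successors of $(f(b),b)$ are the points $(f(y),y)$ with $y\in D'$, $f(y)=b$.}
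\end{split}
\end{equation}

\paragraph{A subharmonic function on every curve.} By a \emph{curve} we mean a holomorphic map $z=(a,b):Y\to\C^2\setminus\{0\}$ from a Riemann surface, which is non-constant on each component. Let $Y_1$ be the Riemann surface of $b^{1/d}$, where we take $d$ copies of any component on which $b\equiv0$. It is a $d$-sheeted branched covering of $Y$, and it carries the \emph{successor curve} $z_1:=(b,\xi-qb-a)$.

Iterating, we get curves $z_n=(a_n,b_n):Y_n\to\C^2\setminus\{0\}$. Sums over the points $\zeta_n\in Y_n$ above $\zeta\in Y$ are always taken with multiplicity. If $\zeta_n$ is uniformly distributed in this fibre, then $z_n(\zeta_n)$ has the law of $Z_n$ under $\PP_{z(\zeta)}$. A non-constant holomorphic family of trajectories which starts on $z$ lifts to a holomorphic map into $Y_n$.

We call $\zeta\in Y$ \emph{captured} if $a(\zeta)\in D$ and $b=f\circ a$ identically near $\zeta$. A captured point is an \emph{entry point} if $G(a(\zeta))\leq dL$. In this case $z(\zeta)$ belongs to the compact set
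\[
K:=\{(a,f(a))\mid L\leq G(a)\leq dL\}\not\ni0.
\]
We define
\begin{equation}\label{e:h}
h_z(\zeta):=G(a(\zeta))\,\one_{\{\zeta\text{ captured}\}}+\sum_{n\geq1}d^{-n}\sum_{\substack{\zeta_n\text{ above }\zeta\\ \zeta_n\text{ entry point}}}G(a_n(\zeta_n)).
\end{equation}
The $n$-th term of the series is at most $dL\,\PP_{z(\zeta)}(Z_n\in K)$. By Proposition \ref{p:trans}, the series converges uniformly over all curves and all $\zeta$ with $z(\zeta)$ in a given compact subset of $\C^2\setminus\{0\}$.

\begin{lem}\label{l:sub}
The function $h_z$ is continuous and subharmonic, and
\begin{equation}\label{e:mean}
h_z(\zeta)=d^{-n}\sum_{\zeta_n\text{ above }\zeta}h_{z_n}(\zeta_n)\qquad\forall n\geq1.
\end{equation}
Moreover, $h_{z\circ\iota}=h_z\circ\iota$ for every non-constant holomorphic map $\iota$ from a connected surface to $Y$.
\end{lem}

\begin{proof}
Let $\Phi_z:=G\circ a-L$ at captured points and $\Phi_z:=0$ elsewhere. By the identity theorem, the captured points form a union of components of $a^{-1}(D)$, and $a$ does not vanish there. So $\Phi_z$ is continuous and subharmonic. The same is true for
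\[
h^{(n)}(\zeta):=d^{-n}\sum_{\zeta_n\text{ above }\zeta}\Phi_{z_n}(\zeta_n).
\]

By \eqref{e:pred}, a captured point has exactly one captured point above it, at which $G\circ a$ is multiplied by $d$. Also, a captured point of $Y_j$, $j\geq1$, lies above a captured point unless it is an entry point. Thus every captured $\zeta_n$ descends in a unique way either from $\zeta$, if this is captured, or from an entry point $\zeta_j$ with $1\leq j\leq n$.

It follows that $h^{(n)}$ is obtained from \eqref{e:h} by keeping the terms of level $0\leq j\leq n$ and replacing $G$ by $G-d^{j-n}L$ in them. By Proposition \ref{p:trans}, $h^{(n)}\to h_z$ locally uniformly. This proves continuity, subharmonicity and \eqref{e:mean}. The last claim is clear where $\iota'\neq0$, and extends by continuity.
\end{proof}

\paragraph{The unstable curve.} Let $z^u(b):=(f(b),b)$ for $b\in D^*$, and let $z^u_n:Y^u_n\to\C^2$ be its iterated successor curves.

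\begin{lem}\label{l:harm}
If $h_{z^u}$ does not vanish identically, then $h_{z^u}$ and all the functions $h_{z^u_n}$ are positive and harmonic.
\end{lem}

\begin{proof}
By \eqref{e:pred} and \eqref{e:mean}, the function $H:=h_{z^u}$ satisfies
\[
H(b)=\frac1d\sum_{f(y)=b}H(y)\qquad\forall b\in f(D^*).
\]
So its mean $m(t)$ over the circle $|w|=e^{-t}$ satisfies $m(dt)=m(t)$ for $t>L$. Since $H$ is subharmonic, $m$ is convex, and hence constant. A subharmonic function with constant circular means is harmonic.

If a finite sum of subharmonic functions is harmonic, then so is each of them. By \eqref{e:mean}, $h_{z^u_n}$ is therefore harmonic away from the branch points, and by continuity everywhere.

The part of $Y^u_n$ above $f^n(D^*)$ is a copy of $D^*$, and each component of $Y^u_n$ covers $D^*$. So $Y^u_n$ is connected, and positivity follows from the minimum principle.
\end{proof}

\paragraph{Choosing a wrong root.} Fix $\omega$ with $\omega^d=1$ and $|\omega-1|>1$. The root $\omega\chi(y)$ takes $(y,f(y))$ to
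\begin{equation}\label{e:wrong}
\bigl(f(y),\;(\omega-1)\chi(y)+f(f(y))\bigr).
\end{equation}
For small $y$, these points fill the graph $\{(f_0(b),b)\}$ of a holomorphic germ $f_0(b)=(\omega-1)^{-d}b^d+\cdots$. In particular, $f_0\neq f$. Let $H_0$ be the function \eqref{e:h} of the curve $b\mapsto(f_0(b),b)$ on a small punctured disc.

\begin{lem}\label{l:cusp}
$H_0(b)\to0$ for $b\to0$.
\end{lem}

\begin{proof}
Let $\delta>0$ be small, and let $\mathcal B$ be the set of holomorphic functions $F$ on $\Delta:=\{|b|<\delta\}$ with $|F(b)|\leq|b|$. It contains $f$ and $f_0$. For $F\in\mathcal B$ set
\[
\Theta_F(\xi):=\xi-q\xi^d-F(\xi^d).
\]
Since $|\Theta_F(\xi)-\xi|\leq3|\xi|^d$, Cauchy's estimates give $|\Theta_F'-1|\leq\frac12$ for $|\xi|\leq2\delta$. So $\Theta_F$ has an inverse on $\Delta$, with $|\Theta_F^{-1}(b)|\leq2|b|$.

The map $TF:=(\Theta_F^{-1})^d$ sends $\mathcal B$ to itself and has Lipschitz constant at most $2d(2\delta)^{d-1}<1$ for the supremum norm. It is injective, because $\Theta_F^{-1}$ is the only root of $TF$ which is tangent to the identity. By \eqref{e:chi}, $Tf=f$. Hence the functions $f_j:=T^jf_0$ converge uniformly to $f$, and none of them equals $f$.

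Let $H_j$ be the function \eqref{e:h} of the curve $b\mapsto(f_j(b),b)$ on $\Delta\setminus\{0\}$. This curve has no captured points, since $|f(f_j(b))|<|b|$. Set $\delta':=(\delta/4)^d$. For $0<|b|\leq\delta'$, the successors of $(f_j(b),b)$ are the points $(f_{j+1}(b'),b')$ with $b'=\Theta_{f_j}(\xi)$ and $\xi^d=b$. They satisfy
\[
2|b|\leq|b'|\leq2|b|^{1/d}\leq\delta/2.
\]
By \eqref{e:mean}, one of them has $H_{j+1}(b')\geq H_j(b)$. Iterating, we find $H_0(b)\leq\max_{\mathcal A}H_j$, where $\mathcal A:=\{\delta'\leq|b|\leq\delta/2\}$ and $j=j(b)\to\infty$ for $b\to0$.

It remains to show that $\max_{\mathcal A}H_j\to0$. The series \eqref{e:h} for $H_j$ converges on $\mathcal A$ uniformly in $j$. So it suffices to prove that, for fixed $n$ and large $j$, there is no entry point of level $n$ above $\mathcal A$.

Suppose that there is one for infinitely many $j$. Let $\mathcal Z\subset\C^{2n+2}$ be the set of trajectories $(z_0,\dots,z_n)$ with $z_n\in W^s_{D'}$. It is an analytic subset of $\{a_n\in D'\}$ of dimension one, because $z_n$ determines the trajectory up to finitely many choices. Each entry point gives a non-constant holomorphic germ in $\mathcal Z$ along which $a_0=f_j(b_0)$.

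Along a subsequence, the base points of these germs converge to a trajectory in $\mathcal Z$ with $b_0\in\mathcal A$. Near this trajectory, $\mathcal Z$ is a finite union of irreducible branches, and one branch contains infinitely many of the germs. On that branch $b_0$ is non-constant, and $a_0=f_j(b_0)$ holds identically for infinitely many $j$. These functions $f_j$ then coincide with each other, and hence with their limit $f$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complex}]
Assume that there is a non-constant family. After shrinking the disc, it avoids the origin and lifts to a set of captured points in $Y^u_n$. By \eqref{e:mean}, $h_{z^u}\not\equiv0$, so Lemma \ref{l:harm} applies.

Let $y\in D^*$. Since $h_{z^u}(y)>0$ and $z^u$ has no captured points, there is an entry point above $y$. It yields a holomorphic family of trajectories from $(f(y(t)),y(t))$ to $W^s_D$, with $y(t)$ non-constant and $y(0)=y$. Its reversal starts on $z^u$ and ends at $(y(t),f(y(t)))$. For $y$ small, we prolong the reversal by the step \eqref{e:wrong}.

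We conclude that, for every small $b\neq0$, there is a non-constant holomorphic germ $b(t)$ through $b$ such that $t\mapsto(f_0(b(t)),b(t))$ factors through some curve $z^u_n$. By Lemmata \ref{l:sub} and \ref{l:harm}, $H_0(b(t))$ is positive and harmonic in $t$. So the continuous function $H_0$ is positive and harmonic on a punctured disc.

A positive harmonic function on a punctured disc is bounded away from zero near the puncture. This contradicts Lemma \ref{l:cusp}.
\end{proof}

\section{Ground states and pinning}\label{s:gs}

From now on $Q$ is an arbitrary interaction function on $\Z^k$. By Young's inequality, $\|Q*u\|_{p'}\leq\|Q\|_{\frac{d+1}2}\|u\|_p$. Multiplying $Q$ by a constant does not change the Gibbs measures, so we normalize it by
\[
\sup_{\|u\|_p=1}\mathscr Q(u)=1.
\]
Let $\mathscr M$ be the set of ground states. By the Lagrange multiplier rule they solve \eqref{e:main}. Like all nonnegative non-zero solutions, they are positive.

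The next lemma is a standard form of concentration-compactness, compare \cite[Section 3]{am}.

\begin{lem}\label{l:cc}
Let $u_n\geq0$ and $\|u_n\|_p=1$.
\begin{enumerate}
\item[(i)] If $u_n\to u$ pointwise and $m:=\|u\|_p^p$, then $\limsup\mathscr Q(u_n)\leq m^{2/p}+(1-m)^{2/p}$. If moreover $\mathscr Q(u_n)\to1$ and $u\neq0$, then $u_n\to u$ in $\ell^p$ and $u\in\mathscr M$.
\item[(ii)] If $\mathscr Q(u_n)\to1$, then a subsequence converges to a ground state after translations.
\end{enumerate}
\end{lem}

\begin{proof}
By weak convergence, $\mathscr Q(u_n)=\mathscr Q(u)+\mathscr Q(u_n-u)+o(1)$. By the Brezis--Lieb lemma \cite{bl}, $\|u_n-u\|_p^p\to1-m$. Since $2/p>1$, this proves (i).

Choose a finitely supported $\tilde Q$ with $\|Q-\tilde Q\|_{\frac{d+1}2}\leq\frac12$. Then $\mathscr Q(u_n)\leq\frac12+\|\tilde Q\|_1\|u_n\|_\infty^{2-p}$. So in (ii) suitable translates have a non-zero pointwise limit along a subsequence, and (i) applies.
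\end{proof}

In particular, $\mathscr M$ is non-empty and locally compact. A \emph{cluster} is a non-empty compact and relatively open subset of $\mathscr M$. We call $Q$ \emph{pinned} if every ground state belongs to a cluster.

Given a cluster $\mathcal K$, we fix $\delta_0\in(0,\frac12)$ with $\dist(\mathcal K,\mathscr M\setminus\mathcal K)>2\delta_0$ and set
\[
\mathcal N_\gamma:=\{\phi\geq0\mid\|\phi\|_p=1,\ \dist(\phi,\mathcal K)\leq\delta_0,\ \mathscr Q(\phi)\geq1-\gamma\}.
\]
We write $B_R:=\{i\in\Z^k\mid|i|\leq R\}$.

\begin{lem}\label{l:tail}
We have $\sup_{\phi\in\mathcal N_\gamma}\dist(\phi,\mathcal K)\to0$ for $\gamma\to0$. Moreover, there is $C_0\geq1$ such that for every $\gamma>0$ there is $R$ with $\|\phi\one_{B_R^c}\|_p^p\leq C_0\gamma$ for all $\phi\in\mathcal N_\gamma$.
\end{lem}

\begin{proof}
A pointwise limit of functions within distance $\delta_0$ of $\mathcal K$ has the same property, so its mass $m$ is at least $2^{-p}$. The first claim follows from Lemma \ref{l:cc} (i) and the choice of $\delta_0$.

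On $[2^{-p},1]$ we have $m^{2/p}+(1-m)^{2/p}\leq1-c(1-m)$ for some $c\in(0,1)$. So pointwise limits of elements of $\mathcal N_\gamma$ have mass at least $1-\gamma/c$. If the second claim failed for $C_0:=2/c$, some limit would have mass at most $1-2\gamma/c$.
\end{proof}

\section{Superposition of ground states}\label{s:glue}

\begin{thm}\label{t:glue}
Let $\mathcal K$ be a cluster, $\epsilon>0$ and $m\in\N$. If $N$ is large enough, then for every non-empty $N$-separated set $A$ with $|A|\leq m$ there are a positive solution $u\in\ell^p$ of \eqref{e:main}, ground states $\psi_a\in\mathcal K$, and disjoint sets $C_a\supset\{i\mid|i-a|<N/2\}$, $a\in A$, such that
\begin{equation}\label{e:glue}
\|u\one_{C_a}-\tau_a\psi_a\|_p\leq\epsilon,\qquad\|u\one_O\|_\infty\leq\epsilon,\qquad\|u\one_O\|_p^p\leq\epsilon|A|,
\end{equation}
where $O$ is the complement of $\bigcup_aC_a$. If $Q\in\ell^1$, the threshold for $N$ does not depend on $m$.
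\end{thm}

These bounds give $\|u^p-\sum_a\tau_a\psi_a^p\|_1\leq C\epsilon|A|$, and hence \eqref{e:coding}. So \emph{every pinned interaction function has the coding property}.

\begin{proof}
\emph{Step 1: cells.} If $Q\in\ell^1$, let $A'$ be a maximal $N$-separated set containing $A$. Otherwise, let $A':=A$. Partition $\Z^k$ into cells $C_b$, $b\in A'$, by assigning each point to a nearest element of $A'$.

Let $\kappa(X,X')$ be the norm of $v\mapsto\one_X\,Q*(v\one_{X'})$ from $\ell^p$ to $\ell^{p'}$. We claim that $\sum_c\kappa(C_b,C_c)\leq\Lambda$ with $\Lambda$ independent of $N$, $A$ and $b$. We also claim that, for fixed $R$,
\[
\eta:=\sup_b\sum_{c\neq b}\bigl(\kappa(b+B_R,C_c)+\kappa(C_b,c+B_R)\bigr)\to0\qquad\text{for }N\to\infty,
\]
uniformly in $A$. Only the values $Q(j)$ with $|j|\geq N/2-R$ contribute to $\eta$. If $Q\notin\ell^1$ there are at most $m$ cells, and both claims follow from Young's inequality. If $Q\in\ell^1$, we use $\kappa(X,X')\leq\sum_{j\in X-X'}Q(j)$ and the fact that, given $b$ and $j$, at most $4^k$ cells satisfy $j\in C_b-C_c$. In this case nothing depends on $m$.

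We now choose a small $\gamma>0$. Next, we choose $R$ as in Lemma \ref{l:tail}, and so large that $\mathcal N_{\gamma/2}$ contains a function $\psi^*$ supported in $B_R$. Finally, we take $N>2R$ so large that $\eta\leq\gamma^{2/p}$. The constants below do not depend on these three choices or on $A$.

\emph{Step 2: a finite-dimensional min-max.} Fix a finite set $W\supset A+B_R$. Let $\mathcal X$ be the compact set of families $\phi=(\phi_b)_{b\in A'}$ of nonnegative functions, with $\phi_b$ supported in $C_b\cap W$, such that
\[
\phi_a\in\tau_a\mathcal N_\gamma\quad\text{for }a\in A,\qquad\|\phi_b\|_p^p\leq\gamma\quad\text{for }b\notin A.
\]
Splitting each $\phi_b$ into its parts inside and outside $b+B_R$, we obtain from Lemma \ref{l:tail} and Step 1 that
\begin{equation}\label{e:inter}
\sum_{c\neq b}\langle Q*\phi_c,\phi_b\rangle\leq\eta+\Lambda(C_0\gamma)^{2/p}=O(\gamma^{2/p})\qquad\forall b\in A'.
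\end{equation}
Since $p<2$, this is much smaller than $\gamma$.

For $t\in[\frac34,\frac54]^A$ set
\[
u:=\sum_{a\in A}t_a\phi_a+\sum_{b\notin A}\phi_b,\qquad\mathscr E(u):=\frac1p\|u\|_p^p-\frac12\mathscr Q(u).
\]
The Hessian of $\mathscr E(u)$ in $t$ has diagonal entries $(p-1)t_a^{p-2}-\mathscr Q(\phi_a)\leq-\frac13+\gamma$, and its off-diagonal row sums are $O(\gamma^{2/p})$. Moreover, $\partial_{t_a}\mathscr E(u)=t_a^{p-1}-t_a+O(\gamma)$. So $\mathscr E(u)$ has a unique maximizer $t(\phi)$, and $t_a(\phi)=1+O(\gamma)$.

Let $J(\phi)$ be the maximum value, let $\phi$ minimize $J$ on $\mathcal X$, and let $u$ be the function given by $\phi$ and $t(\phi)$.

\emph{Step 3: $u$ solves the equation on $W$.} Suppose that $\mathscr Q(\phi_a)=1-\gamma$ for some $a\in A$, and replace $\phi_a$ by $\tau_a\psi^*$. By \eqref{e:inter}, this lowers $\mathscr E$ by at least $\frac9{64}\gamma-O(\gamma^{2/p})>0$ for every $t$. Similarly, if $\|\phi_b\|_p^p=\gamma$ for some $b\notin A$, replacing $\phi_b$ by $0$ lowers $\mathscr E$ by $\gamma/p-O(\gamma^{2/p})>0$. Both contradict minimality. The constraint on the distance from $\mathcal K$ is not active either, by Lemma \ref{l:tail}.

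We may therefore increase $\phi_b(i)$ at any $i\in C_b\cap W$, and decrease it if it is positive, renormalizing $\phi_b$ when $b\in A$. Since $t(\phi)$ is unique, the derivative of $J$ along such a variation is that of $\mathscr E$ with $t$ frozen. The renormalization does not contribute, because $\mathrm d\mathscr E(u)[\phi_a]=0$ for $a\in A$.

Hence $u(i)^{1/d}\geq(Q*u)(i)$ on $W$, with equality where $u(i)>0$. Since $Q*u\geq0$, equality holds on all of $W$.

\emph{Step 4: estimates and limit.} For $\gamma$ small, the first two bounds in \eqref{e:glue} follow from Lemma \ref{l:tail} and the definition of $\mathcal X$. If $O$ is not empty, then $Q\in\ell^1$. Set $x:=u^{1/d}$, so that $u\leq\gamma^{\frac{d-1}{d+1}}x$ on $O$. Splitting $u$ into its parts on $O$, on $A+B_R$ and on the rest, we find
\[
\|x\one_O\|_{p'}\leq\|Q\|_1\gamma^{\frac{d-1}{d+1}}\|x\one_O\|_{p'}+2\Bigl(\sum_{|j|\geq N/2-R}Q(j)+\|Q\|_1(C_0\gamma)^{1/p}\Bigr)|A|^{1/p'}.
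\]
Since $\|x\one_O\|_{p'}^{p'}=\|u\one_O\|_p^p$, the third bound holds for $\gamma$ small and $N$ large.

Finally, let $W$ increase to $\Z^k$. The functions $u$ are bounded in $\ell^p$, so a subsequence converges weakly, and we may assume that each $\psi_a$ converges in $\mathcal K$. The limit solves \eqref{e:main} and satisfies \eqref{e:glue}. It is non-zero, and hence positive.
\end{proof}

\section{Interaction functions of positive type}\label{s:pos}

Let $Q(j)=\int_{\T^k}e^{\mathrm ij\cdot\xi}\rho(\xi)\,\mathrm d\xi$ with $\rho>0$ almost everywhere, where Haar measure is normalized. Gaussians have this form by Poisson summation. So do the examples \eqref{e:ex}: they are completely monotone functions of $\|j\|^2$ vanishing at infinity, and hence mixtures of Gaussians.

For $v\in\ell^p\subset\ell^2$ we set $\hat v(\xi):=\sum_jv(j)e^{-\mathrm ij\cdot\xi}$. By approximation with finitely supported sequences, $\mathscr Q(v)=\int|\hat v|^2\rho$, and $Q*v$ is the sequence of Fourier coefficients of $\rho\hat v\in L^1$. The Cauchy--Schwarz inequality and our normalization give
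\begin{equation}\label{e:hyper}
\langle Q*v,w\rangle\leq\|v\|_p\|w\|_p.
\end{equation}

\begin{prop}\label{p:centre}
Every ground state has a translate whose Fourier transform is positive almost everywhere.
\end{prop}

\begin{proof}
Let $u\in\mathscr M$ and $X:=\rho\hat u$. By \eqref{e:main}, $\hat u$ is the $d$-fold convolution $X^{*d}$. Let $y$ be the real sequence of Fourier coefficients of the even function $|X|$. For finitely supported real $w$ we have
\[
|\langle y,w\rangle|\leq\int\rho\,|\hat u|\,|\hat w|\leq\mathscr Q(u)^{1/2}\mathscr Q(w)^{1/2}\leq\|w\|_p.
\]
So $\|y\|_{p'}\leq1$, and $v:=y^d$ satisfies $\|v\|_p\leq1$. Since $\hat v=|X|^{*d}\geq|\hat u|$, we get $1\geq\mathscr Q(v)\geq\mathscr Q(u)=1$. Therefore
\begin{equation}\label{e:equal}
|X|^{*d}=|X^{*d}|\qquad\text{and}\qquad|X|=\rho\,|X|^{*d}\qquad\text{almost everywhere}.
\end{equation}

By the second identity, the set $\Omega:=\{X\neq0\}$ agrees up to a null set with the non-empty open set $U:=\{\one_\Omega^{*d}>0\}$. Hence $U$ equals the $d$-fold sumset $U+\dots+U$. The sum of sufficiently many copies of a ball is the whole torus, so $U=\T^k$.

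The phase $\vartheta:=X/|X|=\hat u/|\hat u|$ is thus defined almost everywhere. The first identity in \eqref{e:equal} is the equality case of the triangle inequality, and gives
\[
\vartheta(\xi_1)\cdots\vartheta(\xi_d)=\vartheta(\xi_1+\dots+\xi_d)\qquad\text{almost everywhere}.
\]
So every Fourier coefficient $c$ of $\vartheta$ satisfies $c^d=c$. By Parseval's identity, exactly one of them is non-zero, that is, $\vartheta(\xi)=c\,e^{-\mathrm ia\cdot\xi}$ with $|c|=1$ and $a\in\Z^k$. Finally, $u(a)=c\int|\hat u|$ is positive, so $c=1$.
\end{proof}

\begin{prop}\label{p:extremal}
The Gibbs measure of a ground state $u$ is extremal.
\end{prop}

\begin{proof}
We first check that $\pi=u^p$ has finite entropy. Let $x:=u^{1/d}$. For $R$ large, the Young and H\"older inequalities show that $v\mapsto Q*(x^{d-1}\one_{B_R^c}v)$ is a contraction on both $\ell^{d+1}$ and $\ell^{\frac{d+1}2}$. Since
\[
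x=Q*(u\one_{B_R})+Q*(x^{d-1}\one_{B_R^c}x),
\]
the Neumann series gives $x\in\ell^{\frac{d+1}2}$. So $\sum\pi^{1/2}<\infty$, which implies finite entropy.

Let $F$ be a probability density with respect to $\pi$, with $\mathrm{Ent}\,F:=\sum\pi F\log F<\infty$. By reversibility, $PF$ is the density after one step. We have $\pi(i)P(i,j)=u(i)Q(i-j)u(j)$. So \eqref{e:hyper}, together with Jensen's inequality for the probability $\pi(i)F(i)P(i,j)$, gives
\[
0\geq\log\sum_{i,j}\pi(i)P(i,j)F(i)^{\frac1p}(PF)(j)^{\frac1p}\geq\Bigl(\frac1p-1\Bigr)\mathrm{Ent}\,F+\frac1p\,\mathrm{Ent}\,PF.
\]
Hence $\mathrm{Ent}\,PF\leq\frac1d\mathrm{Ent}\,F$.

Consider a $d$-ary subtree with root $o$. Let $I_n<\infty$ be the mutual information between the spin $\sigma_o$ and the spins at depth $n$. This sequence is non-increasing. The spins at depth $n+1$ form $d$ blocks $V^1,\dots,V^d$, which are independent and identically distributed given $\sigma_o$.

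Applying the entropy inequality to the conditional law of the spin at a child of $o$, given its block, we find $I(\sigma_o;V^r)\leq I_n/d$. By the chain rule and conditional independence,
\[
I_{n+1}=\sum_{r=1}^d\bigl(I(\sigma_o;V^r)-I(V^r;V^1,\dots,V^{r-1})\bigr)\leq I_n-I(V^1;V^2).
\]
So $I(V^1;V^2)\to0$ for $n\to\infty$. By Pinsker's inequality,
\[
\mathrm{Var}\,\PP(V^1\in B\mid\sigma_o)=\PP(V^1\in B,\,V^2\in B)-\PP(V^1\in B)^2\to0,
\]
uniformly in the event $B$. As $\pi>0$, the laws of $V^1$ given any two values of $\sigma_o$ merge in total variation.

Given the spins on a finite subtree, its complement consists of finitely many independent branches of this kind. So the tail $\sigma$-algebra is independent of every cylinder event, and hence trivial. This is equivalent to extremality \cite[Theorem 7.7]{geo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $\mathcal K$ be the set of ground states whose Fourier transform is positive almost everywhere. Its elements are even and have a strict maximum at $0$. So (i) follows from the two propositions.

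The ground states which attain their maximum at a given site form a closed set. This set is also open in $\mathscr M$, because maxima are strict. A sequence in $\mathcal K$ has a subsequence which converges after translations, and for the same reason these translations are eventually constant. So $\mathcal K$ is a cluster, its translates cover $\mathscr M$, and $Q$ is pinned.

By compactness, $\psi(0)-\max_{j\neq0}\psi(j)$ has a positive lower bound on $\mathcal K$. For small $\epsilon$, the inequality $\pi_A(a)\geq\theta\pi_A(i)$ then follows from \eqref{e:glue}. Moreover, for $N$ large, $A$ is the set of points $i$ such that $u(i)\geq\frac12\min_{\mathcal K}\psi(0)$ and $u(i)\geq u(j)$ for $|j-i|<N/2$. So $\mu_A$ determines $A$.
\end{proof}

\section{Generic interaction functions}\label{s:gen}

Let $k=1$. By Theorem \ref{t:glue}, Theorem \ref{t:C} is a consequence of the following fact.

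\begin{prop}
The pinned interaction functions form an open and dense set.
\end{prop}

\begin{proof}
\emph{Openness.} Let $Q$ be pinned and $Q_n\to Q$, all normalized. Suppose that each $Q_n$ has a ground state $u_n$ which lies in no cluster. Ground states of $Q_n$ form maximizing sequences for $Q$. By Lemma \ref{l:cc}, we may assume that $u_n$ converges to an element of a cluster $\mathcal K$ of $Q$.

By the same lemma, for large $n$ all ground states of $Q_n$ are within $\delta_0/2$ of $\mathscr M$. Those within $\delta_0$ of $\mathcal K$ then form a relatively open set, which is compact by Lemma \ref{l:cc} (i). It contains $u_n$, a contradiction.

\emph{Density.} Let $Q_0$ be even, nonnegative and finitely supported, let $\epsilon>0$, and set
\[
Q_s:=Q_0+\epsilon\sum_{j\geq0}s_je^{-j^2}\bigl(\one_{\{j\}}+\one_{\{-j\}}\bigr),\qquad s\in(0,1)^{\{0,1,2,\dots\}}.
\]
The maximum $M(s)$ of $\langle Q_s*u,u\rangle$ on the unit sphere is convex in each $s_j$. So all its partial derivatives exist for almost every $s$. We fix such an $s$ and show that $Q_s$ is pinned.

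Every ground state $u$ satisfies $\partial_jM(s)=2\epsilon e^{-j^2}\sum_iu(i)u(i+j)$. Hence all ground states have the same autocorrelation.

After normalizing $Q_s$, equation \eqref{e:main} shows that $m(r):=\sup_{|i|\geq r}u(i)^{1/d}$ satisfies
\[
m(r)\leq Cm(3r/4)^2+Ce^{-r^2/32}.
\]
Since $m(r)\to0$ and $2(\frac34)^2>1$, induction gives $m(r)\leq C'e^{-cr^2}$, uniformly on compact subsets of $\mathscr M$. So $F_u(z):=\sum_iu(i)z^i$ is holomorphic on $\C\setminus\{0\}$, depends continuously on $u$, and satisfies $\log|F_u(z)|\leq C''(1+\log^2|z|)$.

The product $F_u(z)F_u(1/z)$ does not depend on $u$. By Hurwitz's theorem, the zeros of $F_u$ and their multiplicities are constant on each connected subset of $\mathscr M$. By Hadamard's factorization, two functions with this growth and the same zeros differ by a factor $cz^n$. So the elements of a connected subset are translates of each other, and the subset is a single point.

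Thus $\mathscr M$ is locally compact and totally disconnected. Such a space has a basis of compact open sets.
\end{proof}

\section{An interaction function without coding}\label{s:ex}

We prove Theorem \ref{t:D}. Let $\beta\neq0$ be a Schwartz function on $\R$ whose Fourier transform is even, non-increasing on $[0,\infty)$, and supported in $[-\frac1{d+1},\frac1{d+1}]$. Set
\[
K(t):=\int_t^\infty s\,\beta(s)^2\,\mathrm ds,\qquad Q:=K|_\Z.
\]
Then $K$ is an even positive Schwartz function, strictly decreasing on $[0,\infty)$. Its Fourier transform $-(\widehat{\beta^2})'(\xi)/\xi$ is nonnegative and supported in $I:=[-\frac2{d+1},\frac2{d+1}]$. In particular, $Q$ is positive definite.

\paragraph{Sliding.} Let $u\in\ell^p$ be a positive solution of \eqref{e:main}. Since $Q\in\ell^1$ and $p\leq d$, we have $u=(Q*u)^d\in\ell^1$. The function
\[
X(t):=\sum_jK(t-j)u(j)
\]
is positive and integrable, has spectrum in $I$, and satisfies $X(j)^d=u(j)$.

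For each $t$, the function $s\mapsto K(t-s)X(s)^d$ has spectrum in $[-2,2]$. By Poisson summation, its integral equals its sum over any coset of $\Z$. The coset $\Z$ gives $X=K*X^d$ on $\R$. The other cosets then show that $u_t(j):=X(j+t)^d$ solves \eqref{e:main} for every $t\in\R$. This is a continuous path in $\ell^p$ through all translates of $u$.

\paragraph{Unimodality.} We use the integral form of the method of moving planes \cite{clo}. For $t<\lambda$ set $w_\lambda(t):=X(2\lambda-t)-X(t)$. Then
\begin{equation}\label{e:mp}
w_\lambda(t)=\int_{-\infty}^\lambda\bigl(K(t-s)-K(2\lambda-t-s)\bigr)\bigl(X(2\lambda-s)^d-X(s)^d\bigr)\,\mathrm ds,
\end{equation}
and the first factor lies in $(0,K(0)]$. Hence
\[
\sup w_\lambda^-\leq dK(0)\Bigl(\int_{\{w_\lambda<0\}}X^{d-1}\Bigr)\sup w_\lambda^-,
\]
so $w_\lambda\geq0$ whenever the integral is less than $1/(dK(0))$. This is the case for $\lambda$ near $-\infty$.

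Let $\lambda_0$ be the supremum of the numbers $\lambda$ such that $w_{\lambda'}\geq0$ for all $\lambda'\leq\lambda$. Then $X$ is non-decreasing on $(-\infty,\lambda_0)$, and so $\lambda_0<\infty$. If $w_{\lambda_0}\not\equiv0$, then $w_{\lambda_0}>0$ by \eqref{e:mp}. By dominated convergence the integral then tends to zero for $\lambda\downarrow\lambda_0$, against the choice of $\lambda_0$.

So $X$ is symmetric about $\lambda_0$ and unimodal, and the marginal $u^p/\|u\|_p^p$ is unimodal too. This excludes \eqref{e:coding} for small $\epsilon$ when $A$ consists of two distant points. \qed

\end{document}
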